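\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\aln}{\mathrm{align}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\sdp}{\mathrm{sdp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\One}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\title{The logarithmic cost of refuting a ranked community in a directed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

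\begin{abstract}
We determine, up to constant factors, how well semidefinite programs and low-degree polynomials can certify that a random directed graph has no ranked community.
In a uniformly random tournament on $n$ vertices, the best ranking has $\Theta(n^{3/2})$ more consistent than inconsistent edges, while the classical spectral argument certifies only $O(n^{3/2}\log n)$.
We prove that the logarithm is necessary.
\emph{Every} semidefinite relaxation of size at most $\exp(n^{1/3-\epsilon})$ has value $\Omega(n^{3/2}\log n)$, and polynomials of degree $n^{1-\epsilon}$ do no better.
Hence no such relaxation improves on the $O(\log n)$ ratio of Charikar, Makarychev, and Makarychev for the advantage over random in maximum acyclic subgraph, even on random instances.
More generally, for communities of size $k$ in graphs of density $p$ with $pk^2/n\ge\log^4 n$, the best certifiable bound has order $k\sqrt{np}\,\log(pk^2/n)$.
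The planted ranked subgraph model therefore has an unbounded \emph{recovery-refutation gap}: over a logarithmic range of signal strengths, a spectral algorithm recovers the community and its ranking, yet every such relaxation of maximum likelihood has a diverging integrality gap.
\end{abstract}

\tableofcontents

\section{Introduction}

When a hierarchy is reported in network data, the evidence is usually a ranking that agrees with unusually many of the observed edges.
We ask the opposite question: how can one efficiently \emph{prove} that no such ranking exists?

Our setting is the \emph{planted ranked subgraph (PRS) model} of Kunisky, Spielman, Wein, and Yu \cite{KSWY}.
In the null model $\sQ$, each pair of vertices in $[n]$ is joined independently with probability $p$, and each edge is oriented by a fair coin.
In the planted model $\sP$, each vertex joins a set $S$ independently with probability $k/n$, the set $S$ is given a uniformly random order, and each edge inside $S$ follows that order with probability $\frac12+q$.
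We identify a directed graph with its skew-symmetric adjacency matrix $Y\in\{0,\pm1\}^{n\times n}$.

Let $\Pi_k$ be the set of linearly ordered $k$-subsets of $[n]$.
For $\pi\in\Pi_k$, let $X^\pi_{ij}$ be $1$ if $i$ precedes $j$ in $\pi$, $-1$ if $j$ precedes $i$, and $0$ if one of them does not belong to $\pi$.
Define
\[
\aln(\pi,Y)=\sum_{i<j}X^\pi_{ij}Y_{ij},\qquad \opt(Y)=\max_{\pi\in\Pi_k}\aln(\pi,Y).
\]
The maximizer is the variant of the maximum likelihood estimator that attains the statistical recovery threshold in \cite{KSWY}.
When $k=n$, the largest acyclic subgraph of $Y$ exceeds half of the edges by exactly $\opt(Y)/2$.

Our results are stated in terms of
\[
N=\frac{k^2}{n},\qquad \Lambda=\frac{pk^2}{n},\qquad \lambda=q\sqrt\Lambda,\qquad \tau=k\sqrt{np}\,\log\Lambda .
\]
The planted ranking has alignment about $pqk^2=\lambda k\sqrt{np}$.
It is shown in \cite{KSWY} that a spectral algorithm recovers the community and its ranking when $\lambda\to\infty$, and that low-degree polynomials fail when $\lambda$ is polynomially small.
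That work settles the exponents for detection and recovery.
Here we locate the threshold for the third basic task, refutation, and find that it is $\lambda\asymp\log\Lambda$.

We assume throughout that $\Lambda\ge\log^4 n$.
In the log-density setting, where $p,q,k$ are powers of $n$, this includes the whole region where recovery is known to be tractable, together with its boundary.

\subsection{Certification and Refutation}

We consider two models of computation.
The first is the general model of semidefinite programming (SDP) relaxations from \cite{LRS}.

\begin{definition}[Semidefinite relaxations]
A \emph{relaxation} is a linear space $\sU$ of real functions on $\Pi_k$, chosen independently of the input.
Its \emph{size} is $\dim\sU$, and its \emph{value} is
\[
\sdp_{\sU}(Y)=\inf\Big\{t:\ t-\aln(\cdot,Y)=\sum_i g_i^2\ \text{ on $\Pi_k$ for some } g_i\in\sU\Big\}\ \ge\ \opt(Y).
\]
\end{definition}

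\noindent
This captures every SDP whose feasible region does not depend on $Y$.
Indeed, suppose each $\pi$ is represented by a feasible $m\times m$ matrix $B_\pi\succeq0$.
By SDP duality, applied in the smallest face of the semidefinite cone containing the feasible region, every $t$ above the optimum satisfies $t-\aln(\pi,Y)=t'+\langle A,B_\pi\rangle$ with $t'\ge0$ and $A\succeq0$.
So we may take $\sU$ to be spanned by the constants and the $m^2$ entries of $B_\pi^{1/2}$.
The degree-$d$ sum-of-squares relaxation has size $n^{O(d)}$.

The second model is low-degree refutation, introduced in \cite{KVWX}.

\begin{definition}[Strong and weak refutation]
Let $f$ be a polynomial with $f(Y)\ge1$ for every directed graph having $\opt(Y)\ge t$.
We say that $f$ \emph{strongly refutes} $\opt\ge t$ if $\EE_\sQ f^2=o(1)$, and that it \emph{weakly refutes} $\opt\ge t$ if $\EE_\sQ f=0$ and $\EE_\sQ f^2=O(1)$.
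\end{definition}

\subsection{Main Results: General Parameters}

Below, $c,C>0$ are absolute constants, and $\epsilon\in(0,\frac1{12}]$ is arbitrary but fixed.

\begin{theorem}[Certification by semidefinite programs]\label{thm:sdp}
Let $Y\sim\sQ$. The following hold:
\begin{itemize}
\item There is a relaxation $\sU_0$ of size $O(n^2)$ with $\sdp_{\sU_0}(Y)\le C\tau$ with high probability.
\item Every relaxation $\sU$ of size at most $\exp(N^{1/3-\epsilon})$ has $\sdp_\sU(Y)\ge c\epsilon\tau$ with high probability.
\end{itemize}
\end{theorem}

\begin{theorem}[Refutation by polynomials]\label{thm:ld}
The following hold:
\begin{itemize}
\item Some polynomial of degree $O(\log n)$ strongly refutes $\opt\ge C\tau$.
\item No polynomial of degree at most $N^{1-\epsilon}$ weakly or strongly refutes $\opt\ge c\epsilon\tau$.
\end{itemize}
\end{theorem}

\noindent
Thus, in both models, a ranked community as strong as the one in $\sP$ can be ruled out when $\lambda\ge C\log\Lambda$ and cannot be ruled out when $\lambda\le c\epsilon\log\Lambda$.
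The same threshold governs relaxations of maximum likelihood on planted inputs.

\begin{corollary}[Relaxations of maximum likelihood]\label{cor:mle}
Suppose $\Lambda=n^{\Omega(1)}$, and let $Y\sim\sP$. The following hold:
\begin{itemize}
\item If $\lambda=\omega(\log n)$, then $\sdp_{\sU_0}(Y)/\opt(Y)\to1$ in probability.
\item If $\lambda=o(\log n)$, then $\sdp_\sU(Y)/\opt(Y)\to\infty$ in probability for every relaxation $\sU$ of size at most $\exp(N^{1/3-\epsilon})$.
\end{itemize}
\end{corollary}

\noindent
So when $1\ll\lambda\ll\log n$, a good ranking can be found efficiently, but no such relaxation can prove that it is within a constant factor of the best.

\subsection{Main Results: Random Tournaments}

When $k=n$ and $p=1$, the input is a uniformly random tournament, and $\opt(Y)=\Theta(n^{3/2})$ with high probability \cite{Spe71,Spe80,dlV}.
The theorems above specialize as follows.

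\begin{corollary}[Maximum acyclic subgraph]\label{cor:tournament}
On a uniformly random tournament, every relaxation of size at most $\exp(n^{1/3-\epsilon})$ has value $\Omega(\epsilon n^{3/2}\log n)$, and hence integrality gap $\Omega(\epsilon\log n)$, with high probability.
In particular this holds for the sum-of-squares relaxation of degree $n^{1/3-2\epsilon}$.
A relaxation of size $O(n^2)$ attains gap $O(\log n)$.
\end{corollary}

\noindent
For a planted global ranking, ranking by wins nearly maximizes the likelihood once $q\gg n^{-1/2}$ \cite{KSWY}.
By Corollary~\ref{cor:mle}, the threshold for \emph{certifying} this by an SDP is $q\asymp n^{-1/2}\log n$.

\begin{remark}
Our lower bounds are unconditional, but they apply to the two models above and not to all efficient algorithms.
We do not determine the leading constants.
\end{remark}

\subsection{Related Work}

The upper bound $O(n^{3/2}\log n)$ is classical.
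It combines a dyadic decomposition of the ranking with an eigenvalue bound, as in the analysis of quadratic residue tournaments in \cite[Section~9.1]{AS}.
Our upper bounds are routine adaptations of that argument, and our contribution is the lower bounds.

Charikar, Makarychev, and Makarychev \cite{CMM} gave an SDP-based $O(\log n)$-approximation for the advantage over random in maximum acyclic subgraph.
They also constructed acyclic graphs showing that their comparison with the cut norm is tight; the matrix $K$ below is a relative of their trigonometric construction.
Guruswami, Manokaran, and Raghavendra \cite{GMR} used those graphs to exclude every constant factor under the Unique Games Conjecture.
These results concern worst-case inputs.
Refutation of random ordering constraint satisfaction problems was studied recently in \cite{Yu,ACLM}, with low-degree lower bounds in \cite{Yu}.
To our knowledge, no earlier work shows that the logarithm is needed on random inputs, even for sum-of-squares of constant degree.

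We use the strategy of \emph{quiet planting} from \cite{BKW,BBKMW}, which gives constant-factor gaps for the Sherrington--Kirkpatrick model and for colorings of regular graphs.
To obtain a growing gap we plant polynomially many directions at once, each at a constant fraction of the spectral threshold.
We keep this quiet by matching second moments, an idea familiar from \cite{DKS,GJJPR}.

Lower bounds for general SDP relaxations originate in \cite{LRS}; see \cite{KL,Exp} for recent exponential bounds, and \cite{BCR} for linear programs on random instances.
We rely on the principle that noise brings a positive semidefinite matrix-valued function close to a positive semidefinite polynomial of low degree.
This principle appears in \cite[Theorem~3.4]{Exp}, and we do not claim it as new.
To be self-contained, we prove the version we need in Appendix~\ref{app:psd}.

\section{Notations}

Logarithms are natural, and the constants $c,C$ may change from line to line.
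We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|Y\|_1=\sum_{i<j}|Y_{ij}|$.
For a random matrix $A$ we set $\|A\|_{L^s}=(\EE\|A\|_F^s)^{1/s}$.
For a vector $x$ and a set of indices $I$, we write $x^I=\prod_{i\in I}x_i$.

The \emph{skeleton} $\Omega$ of a directed graph is the set of pairs joined by an edge.
Given $\Omega$, the signs $(Y_e)_{e\in\Omega}$ are uniform under $\sQ$, so any function of $Y$ has a Fourier expansion $f=\sum_{H\subseteq\Omega}\widehat f_\Omega(H)Y^H$.
We write $f^{\le D}$ for the part with $|H|\le D$, and $T_\gamma$ for the noise operator, which multiplies the coefficient of $Y^H$ by $\gamma^{|H|}$.
Bonami's inequality \cite{OD} says that $\|f\|_{L^4}\le3^{d/2}\|f\|_{L^2}$ for $f$ of degree $d$ on the cube.
It extends to matrix-valued $f$ by applying the triangle inequality to $\sum_{a,b}f_{ab}^2$.

We use twice that an ordered set with fewer than $k$ vertices extends to an element of $\Pi_k$ without losing alignment: put each new vertex first or last, whichever is better.

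\section{Preliminaries}

\subsection{Tools for Semidefinite Relaxations}

Call $\sU$ \emph{bounded} if it contains the constants and all of the functions $\pi\mapsto(1\pm X^\pi_{ij})^{1/2}$.
Adding these functions increases the size by at most $n^2$ and can only decrease the value.

\begin{proposition}[Normal form]\label{prop:normal}
Let $\sU$ be bounded, of size $M$. Then:
\begin{enumerate}
\item $0\le\sdp_\sU(Y)\le\binom n2$ and $|\sdp_\sU(Y)-\sdp_\sU(Y')|\le\|Y-Y'\|_1$.
\item There are vectors $u(\pi)\in\RR^M$ with $|u(\pi)|^2\le M$, and matrices $A(Y)\succeq0$ with $\tr A(Y)\le n^2$, such that for all $\pi$ and $Y$,
\begin{equation}\label{eq:factor}
\sdp_\sU(Y)+1-\aln(\pi,Y)=u(\pi)^\top A(Y)u(\pi).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For any real skew-symmetric $Z$, the function $\|Z\|_1-\aln(\pi,Z)=\sum_{i<j}|Z_{ij}|(1-\mathrm{sgn}(Z_{ij})X^\pi_{ij})$ is a sum of squares from $\sU$.
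Certificates add, and $\opt\ge0$, so the first part follows.

For the second, let the coordinates of $u$ be a basis of $\sU$, and choose a probability measure $\nu$ on $\Pi_k$ maximizing $\det\EE_\nu uu^\top$.
Change basis so that $\EE_\nu uu^\top=I$.
Moving $\nu$ towards the point mass at $\pi$ changes the log-determinant at rate $|u(\pi)|^2-M$, which must be nonpositive.
A matrix $A(Y)\succeq0$ satisfying \eqref{eq:factor} exists by the definition of $\sdp_\sU$.
Averaging \eqref{eq:factor} over $\nu$ gives $\tr A(Y)\le2\binom n2+1\le n^2$.
\end{proof}

\begin{proposition}[Positive polynomial approximation]\label{prop:psd}
Let $A$ map a cube $\{\pm1\}^m$ to positive semidefinite $M\times M$ matrices of trace at most $1$, and let $\eta\in(0,1)$.
There is a matrix-valued polynomial $\widetilde A$ of degree at most $C\log^3(4M/\eta^2)$, positive semidefinite at every point of the cube, with $\|T_{1/16}A-\widetilde A\|_{L^2}\le\eta$.
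\end{proposition}
\noindent
We give the proof in Appendix~\ref{app:psd}.

\subsection{A Quiet Planted Ranking}

We first explain where the logarithm comes from.
The matrix $X^\pi$ of a total order has singular values proportional to $1,\frac13,\frac15,\dots$, each repeated twice.
Recovery only needs the largest of them.
A certificate, however, must also exclude graphs in which each of the first $r$ singular directions carries a signal just below the spectral threshold, and these contributions add up to a harmonic sum.

Fix the parameters
\[
r=\lfloor\Lambda^{\epsilon/9}\rfloor,\qquad D=\lfloor N^{1-\epsilon}\rfloor,\qquad \rho=\frac k{2n},\qquad \theta=\frac r{8\sqrt\Lambda},\qquad \delta=\frac{\rho\theta^2}{(1-\rho)r}.
\]
Note that $\Lambda\le N\le k$, $\Lambda\le pk$, $\rho\le\frac12$, $\theta\le\frac18$, and $\rho^2n=N/4$.
Our signal is the discrete Hilbert transform
\[
K_{ab}=\frac1{r\sin\big(\pi(b-a-\frac12)/r\big)},\qquad a,b\in[r].
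\]

\begin{proposition}\label{prop:K}
The matrix $K$ is orthogonal, $K_{ab}$ has the sign of $b-a-\frac12$, and $\sum_a|K_{ab}|\ge\frac1\pi\log r$ for every $b$.
\end{proposition}

\begin{proof}
Summing a geometric series gives $K_{ab}=-\frac{\mathrm i}{r}\sum_{m=0}^{r-1}\exp(\mathrm i\pi(2m+1)(b-a-\frac12)/r)$.
The vectors $(r^{-1/2}e^{\mathrm i\pi(2m+1)a/r})_{a\in[r]}$ are orthonormal, so this writes $K$ as a unitary matrix.
The sign is as claimed because $|b-a-\frac12|<r$.
By periodicity, $\sum_a|K_{ab}|=\sum_{\ell=0}^{r-1}(r\sin(\pi(\ell+\frac12)/r))^{-1}\ge\frac1\pi\sum_{\ell=1}^r\frac1\ell$.
\end{proof}

Planting $K$ alone would be visible in the correlations between edges that share a vertex.
We use the vertices outside the community to cancel these correlations exactly.
Let $L=\{1,\dots,\lfloor n/2\rfloor\}$ and $R=[n]\setminus L$.

\begin{definition}[Quiet planting]\label{def:quiet}
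We sample $Y\sim\sP^*$ as follows.
\begin{enumerate}
\item Independently for each vertex $i$, draw a class $a_i$ uniformly from $[r]$, and a sign $\sigma_i$ that equals $+1$ or $-1$ with probability $\rho/2$ each and $0$ otherwise.
\item Draw the skeleton $\Omega$ as under $\sQ$, independently of the labels.
\item For $a\in[r]$ and $j\in R$, the \emph{cell} $(a,j)$ is $\{i\in L: a_i=a,\ \sigma_i\ne0,\ ij\in\Omega\}$.
A cell of size $m$ is \emph{overfull} if $\delta m>1$.
Independently for each cell $(a,j)$ that is not overfull, orient the edges from it to $j$:
\begin{itemize}
\item If $\sigma_j\ne0$, draw the $Y_{ij}\in\{\pm1\}$ independently with means $\theta\sigma_i\sigma_jK_{a a_j}$.
\item If $\sigma_j=0$ and $m\ge2$, let $m'$ be the largest odd integer at most $m$, and choose a uniformly random matching of $\lfloor m/2\rfloor$ pairs in the cell.
Independently for each matched pair $\{i,i'\}$, draw $Y_{ij},Y_{i'j}\in\{\pm1\}$ with mean zero and $\EE\, Y_{ij}Y_{i'j}=-\delta m'\sigma_i\sigma_{i'}$.
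\end{itemize}
\item Orient every remaining edge by an independent fair coin.
\end{enumerate}
\end{definition}

Let $S_+=\{i:\sigma_i=1\}$.
Give $i\in S_+\cap L$ the position $a_i+\frac12$ and $j\in S_+\cap R$ the position $a_j$, and let $\pi_+$ order $S_+$ by position, breaking ties by index.

\begin{proposition}[The planted ranking is good]\label{prop:good}
There is an absolute constant $c_0>0$ such that, under $\sP^*$ and for large $n$, with probability at least $1-e^{-ck/r}$ we have $|S_+|\le k$ and $\aln(\pi_+,Y)\ge c_0\epsilon\tau$.
\end{proposition}

\begin{proof}
Let $m_0=\rho|L|/(2r)\ge k/(12r)$ and $R_+=S_+\cap R$.
By Chernoff bounds, outside an event of probability $Cre^{-ck/r}$, we have $|S_+|\le k$ and $|R_+|\ge k/16$, and each of the $2r$ sets $\{i\in L:a_i=a,\ \sigma_i=\pm1\}$ has size in $[m_0/2,2m_0]$.
Condition on such labels.

Call a cell $(a,j)$ with $j\in R_+$ \emph{good} if it is not overfull and contains at least $pm_0/4$ vertices of $S_+$.
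By Markov's inequality, a cell is overfull with probability at most $4\delta pm_0\le\frac1{128}$.
Since $pm_0\ge\Lambda/(12r)\to\infty$, each cell is good with probability at least $\frac12$, and these events are independent.
By Proposition~\ref{prop:K}, the weights $|K_{aa_j}|$ of these cells have sum at least $|R_+|\log r/\pi$ and sum of squares $|R_+|$.
Hoeffding's inequality therefore gives
\[
\sum_{(a,j)\text{ good}}|K_{aa_j}|\ge\frac{|R_+|\log r}{4\pi}
\]
except with probability $e^{-ck}$.
Also, $S_+$ spans at most $pk^2$ edges except with probability $e^{-cpk^2}\le e^{-ck}$.
Condition on such a skeleton.

The edges inside $S_+$ are now oriented independently.
An edge $ij$ in a cell that is not overfull contributes $\theta|K_{a_ia_j}|$ to the mean of $\aln(\pi_+,Y)$, and every other edge contributes zero.
So the mean is at least
\[
\theta\cdot\frac{pm_0}4\cdot\frac{|R_+|\log r}{4\pi}\ \ge\ c\,\frac{pk^2}{\sqrt\Lambda}\log r\ =\ c\,k\sqrt{np}\,\log r .
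\]
By Hoeffding's inequality again, the alignment is at least half of this except with probability $e^{-cn}$.
Finally, $\log r\ge\frac\epsilon{10}\log\Lambda$ for large $n$.
\end{proof}

\subsection{Low-Degree Analysis of the Quiet Planting}

Write $\xi$ for the collection of all labels $(a_i,\sigma_i)$.
For a set of pairs $H$, let $b^\Omega_H(\xi)=\EE_{\sP^*}[Y^H\mid\Omega,\xi]$.
This vanishes unless $H\subseteq\Omega\cap(L\times R)$.
If $I_j\subseteq L$ is the neighborhood of $j\in R$ in $H$, then $b^\Omega_H=\prod_{j\in R}b^\Omega_{I_j\times\{j\}}$, and the $j$th factor depends only on the labels of $L\cup\{j\}$.

For polynomials it would be enough to control $\EE_\xi b_H^\Omega$.
A relaxation can also reweight $\xi$, so we need to control products of two coefficients.
With $\Omega,\Omega'$ independent skeletons, define
\[
B_{h,h'}=\EE_{\Omega,\Omega'}\sum_{|H|=h,\ |H'|=h'}\big(\EE_\xi\, b^\Omega_H(\xi)\,b^{\Omega'}_{H'}(\xi)\big)^2 .
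\]
We begin with a single vertex of $R$.
For $I,I'\subseteq L$ and $t=|I|+|I'|$, set
\[
w(I,I';a)=\begin{cases}
1&\text{if }t=0,\\
\rho\theta^2r^{-1}\,\One\{a_i=a_{i'}\}&\text{if }I=\{i\}\text{ and }I'=\{i'\},\\
2\rho\,(t-1)!!\,(4\theta)^t&\text{if $t\ge4$ is even},\\
0&\text{otherwise}.
\end{cases}
\]

\begin{proposition}[One vertex]\label{prop:column}
Suppose $I\times\{j\}\subseteq\Omega$ and $I'\times\{j\}\subseteq\Omega'$.
The average of $b^\Omega_{I\times\{j\}}b^{\Omega'}_{I'\times\{j\}}$ over $(a_j,\sigma_j)$ equals $\sigma^I\sigma^{I'}\chi$, where $\chi$ depends on the labels of $L$ only through $(a_i,|\sigma_i|)_{i\in L}$ and satisfies $|\chi|\le w(I,I';a)$.
\end{proposition}

\begin{proof}
A coefficient vanishes if its set contains a vertex with $\sigma_i=0$ or meets an overfull cell, so assume that neither happens.
If $\sigma_j\ne0$, then $b^\Omega_{I\times\{j\}}=\sigma^I\prod_{i\in I}\theta\sigma_jK_{a_ia_j}$.

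If $\sigma_j=0$, the coefficient factors over cells and vanishes unless $I$ meets each cell in an even number of vertices.
A given set of $2h\ge2$ vertices in a cell is a union of matched pairs with probability $(2h-1)!!/\prod_{\ell<h}(m'-2\ell)$.
So, apart from the signs $\sigma_i$, the cell contributes
\begin{equation}\label{eq:matching}
(-\delta)^h\,(2h-1)!!\prod_{\ell<h}\frac{m'}{m'-2\ell}.
\end{equation}
The integer $x=(m'+1)/2$ is at least $h$, so $\prod_{\ell<h}(m'-2\ell)\ge x!/(x-h)!\ge(x/e)^h\ge(m'/2e)^h$.
Multiplying over cells gives $|b^\Omega_{I\times\{j\}}|\le(|I|-1)!!\,(2e\delta)^{|I|/2}$.

This proves the stated form of the average, and it remains to bound $\chi$.
For odd $t$, the case $\sigma_j\ne0$ averages to zero by symmetry and the case $\sigma_j=0$ vanishes.
For even $t\ge4$, using $|K_{ab}|\le1$ and $\delta\le2\rho\theta^2$,
\[
|\chi|\le\rho\theta^t+(t-1)!!\,(4e\rho\theta^2)^{t/2}\le2\rho\,(t-1)!!\,(4\theta)^t.
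\]
For $t=2$, with vertices $i$ and $i'$, orthogonality of $K$ shows that the case $\sigma_j\ne0$ contributes $\rho\theta^2r^{-1}\One\{a_i=a_{i'}\}$.
If $|I|=|I'|=1$, there is no other contribution.
If one set is $\{i,i'\}$ and the other is empty, then by \eqref{eq:matching} the case $\sigma_j=0$ contributes $-(1-\rho)\delta\,\One\{a_i=a_{i'}\}$.
By the choice of $\delta$, the two contributions cancel.
\end{proof}

\begin{proposition}[Moment bounds]\label{prop:moments}
We have
\[
\sum_{h=1}^{2D}B_{h,0}=o(1)\qquad\text{and}\qquad\sum_{h=0}^{D}\sqrt{B_{h,h}}\le C\,2^{r^2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a generating function.}
Let $H\subseteq\Omega$ and $H'\subseteq\Omega'$ have neighborhoods $I_j,I_j'$.
Given $(a_i,|\sigma_i|)_{i\in L}$, every product of the $\sigma_i$ has mean $0$ or $1$.
Hence Proposition~\ref{prop:column} gives
\[
\big|\EE_\xi\, b^\Omega_Hb^{\Omega'}_{H'}\big|\le\EE_{a,\sigma}\prod_{j\in R}\sigma^{I_j}\sigma^{I'_j}\,w(I_j,I'_j;a).
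\]
The right side does not involve the skeletons, which contain $H$ and $H'$ with probability $p^{|H|+|H'|}$.
To square it, take an independent copy $(a',\sigma')$ of the labels of $L$ and put $s_i=\sigma_i\sigma_i'$.
The sum over $H,H'$ then factors over $j$, and we obtain
\begin{equation}\label{eq:gf}
\sum_{h+h'=d}B_{h,h'}\le[z^d]\ \EE\bigg(\sum_{I,I'\subseteq L}(pz)^{|I|+|I'|}s^Is^{I'}\,w(I,I';a)\,w(I,I';a')\bigg)^{|R|}.
\end{equation}
Given $a$ and $a'$, every monomial in the $s_i$ has nonnegative mean.
We may therefore replace the expression inside the expectation by any power series in $z$ and the $s_i$ with larger coefficients.

Define
\[
U=\sum_{i\in L}s_i,\qquad U_{bb'}=\sum_{i\in L:\ a_i=b,\ a'_i=b'}s_i,\qquad W=\sum_{b,b'\in[r]}U_{bb'}^2,\qquad v=\frac N{4r^2}.
\]
The terms of \eqref{eq:gf} with $|I|=|I'|=1$ sum to $z^2p^2\rho^2\theta^4r^{-2}W$.
The sum of $s^Is^{I'}$ over $|I|+|I'|=t$ is dominated by $(2U)^t/t!$, and $((t-1)!!)^2\le t!$.
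So the terms with a given $t\ge4$ are dominated by $4\rho^2(32p\theta^2Uz)^t$.
Dominating $(1+x)^{|R|}$ by $e^{nx}$ and substituting the parameters gives
\begin{equation}\label{eq:gf2}
\sum_{h+h'=d}B_{h,h'}\le[z^d]\ \EE\exp\bigg(\frac{Wz^2}{2^{16}v}+N\sum_{t\ge4}\Big(\frac{r^2Uz}{2N}\Big)^t\bigg).
\end{equation}
For $B_{d,0}$ only $I'=\varnothing$ occurs, so the same bound holds without the term containing $W$.

\emph{Step 2: moments of $U$ and $W$.}
For $|x_{bb'}|\le1$,
\[
\EE\exp\Big(\sum x_{bb'}U_{bb'}\Big)=\Big(1+\frac{\rho^2}{r^2}\sum(\cosh x_{bb'}-1)\Big)^{|L|}\le\exp\Big(v\sum x_{bb'}^2\Big).
\]
The left side is a power series in $x$ with nonnegative coefficients.
Given integers $0\le\ell_{bb'}\le v$, keep a single term of it and take $x_{bb'}^2=\ell_{bb'}/v$.
Since $(2\ell)!\le4^\ell\ell!\,\ell^\ell$, this yields $\EE\prod U_{bb'}^{2\ell_{bb'}}\le\prod\ell_{bb'}!\,(4ev)^{\ell_{bb'}}$.
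An integer $\ell$ has at most $2^{r^2+\ell}$ compositions into $r^2$ nonnegative parts.
The multinomial theorem thus gives the first bound below, and the same argument with a single variable gives the second:
\[
\EE\, W^\ell\le2^{r^2}\ell!\,(8ev)^\ell\quad(\ell\le v),\qquad\qquad\EE\, U^{2m}\le(emN)^m\quad(m\le N/4).
\]
For large $n$ we have $2D\le v$ and $2D\le N/16$.
Hence for $2\ell\le 2D$ and $m\le2D$,
\begin{equation}\label{eq:L2}
\bigg\|\frac1{\ell!}\Big(\frac W{2^{16}v}\Big)^\ell\bigg\|_{L^2}\le2^{r^2}4^{-\ell},\qquad\qquad\bigg\|\Big(\frac{r^2U}{2N}\Big)^m\bigg\|_{L^2}\le\Big(\frac{r^4m}N\Big)^{m/2}.
\end{equation}

\emph{Step 3: summation.}
Let $\kappa_m=[x^m]\exp(N\sum_{t\ge4}x^t)$, so that $\kappa_0=1$.
For $1\le m\le2D$, evaluating at $x=(m/N)^{1/4}\le\frac12$ gives $\kappa_m\le e^{2m}(N/m)^{m/4}$.
Therefore
\[
\kappa_m\bigg\|\Big(\frac{r^2U}{2N}\Big)^m\bigg\|_{L^2}\le\Big(\frac{e^8r^8m}N\Big)^{m/4}\le\beta^m,\qquad\text{where }\beta=\big(2e^8N^{-\epsilon/9}\big)^{1/4}=o(1).
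\]
It follows that $B_{h,0}\le\beta^h$ for $h\le2D$, which proves the first claim.
For $h\le D$ and $\beta\le\frac12$, expanding \eqref{eq:gf2} and applying Cauchy--Schwarz with \eqref{eq:L2} gives
\[
B_{h,h}\le\sum_{2\ell+m=2h}2^{r^2}4^{-\ell}\beta^m\le2^{r^2}(h+1)4^{-h},
\]
which proves the second.
\end{proof}

\section{Proofs of Main Results}

\subsection{Semidefinite Programs: Proof of Theorem~\ref{thm:sdp}}

\subsubsection{Upper Bound}

Let $Y^{\circ2}$ be the entrywise square of $Y$, and put $Z=Y^{\circ2}-p\One\One^\top$.
We use the following bound from \cite[Corollary~3.12 and Remark~3.13]{BvH}.
A symmetric $n\times n$ matrix with independent centered entries, bounded by $1$ and of variance at most $p$, has norm above $C\sqrt{np}+t$ with probability at most $ne^{-t^2/C}$.
Apply this to the off-diagonal part of $Z$ and to the symmetric dilation of the upper triangle of $Y$.
Since $np\ge\log^4n$, we obtain, with $\ell=\lceil\log n\rceil$,
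\begin{equation}\label{eq:norm}
\EE_\sQ\max\{\|Y\|,\|Z\|\}^{4\ell}\le\big(C_0\sqrt{np}\big)^{4\ell}.
\end{equation}

Halve the interval of positions $[k]$ recursively to depth $J=\lceil\log_2\sqrt\Lambda\rceil$.
The intervals at depth $J$ have size at most $2k/\sqrt\Lambda$.
For each interval $I$ in this tree, let $x_I=x_I(\pi)\in\{0,1\}^n$ indicate the vertices whose positions lie in $I$, and let $I^-,I^+$ be the two halves of $I$.
Let $y_{ij}=y_{ij}(\pi)$ indicate that $i$ and $j$ lie in a common interval at depth $J$.
Then
\[
\aln(\pi,Y)=\sum_{\mathrm{depth}(I)<J}x_{I^-}^\top Yx_{I^+}+\sum_{i<j}y_{ij}X^\pi_{ij}Y_{ij}.
\]
Let $\sU_0$ be the smallest bounded relaxation containing the coordinates of every $x_I$ and the functions $(y_{ij}(1\pm X^\pi_{ij}))^{1/2}$.
It has size $O(n^2)$.
In each of the inequalities
\[
x_{I^-}^\top Yx_{I^+}\le\tfrac12\|Y\|\big(|x_{I^-}|^2+|x_{I^+}|^2\big),\qquad y_{ij}X^\pi_{ij}Y_{ij}\le y_{ij}Y_{ij}^2,\qquad x_I^\top Zx_I\le\|Z\|\,|x_I|^2,
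\]
the difference of the two sides is a sum of squares from $\sU_0$.
Moreover $|x_I|^2=|I|$, and
\[
\sum_{i<j}y_{ij}Y_{ij}^2=\frac12\sum_{\mathrm{depth}(I)=J}\big(p|I|^2+x_I^\top Zx_I\big).
\]
Adding these up, and using $pk^2/\sqrt\Lambda=k\sqrt{np}$, we find that for every directed graph
\begin{equation}\label{eq:upper}
\opt(Y)\le\sdp_{\sU_0}(Y)\le\frac k2\big(J\|Y\|+\|Z\|\big)+k\sqrt{np}.
\end{equation}
By \eqref{eq:norm}, this is at most $C\tau$ with high probability.

\subsubsection{Lower Bound}

We may assume that $\sU$ is bounded, of size $M\le\exp(N^{1/3-\epsilon})+n^2$.
Take $u$ and $A$ from Proposition~\ref{prop:normal}, and write $V(Y)=\sdp_\sU(Y)+1$.
By the Lipschitz bound in that proposition and the Efron--Stein inequality,
\begin{equation}\label{eq:var}
\Var_\sQ V\le p\binom n2=o(\tau^2),
\end{equation}
since $n\sqrt p=k\sqrt{np}/\sqrt N$.
By Chebyshev's inequality, it suffices to show that $\EE_\sQ V\ge c\epsilon\tau$.
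We will do so by evaluating a low-degree version of \eqref{eq:factor} at the planted ranking.

First extend $\pi_+$ to an element $\pi$ of $\Pi_k$.
If $|S_+|\le k$, take the first $k-|S_+|$ other vertices in uniformly random order, and put this block before or after $\pi_+$ according to a fair coin.
If $|S_+|>k$, let $\pi$ be uniform in $\Pi_k$.
From now on $\xi$ includes these independent choices, so that $\pi=\pi(\xi)$; the coefficients $b_H^\Omega$ are unaffected.
The entries of $X^\pi$ determined by these choices have mean zero given the labels and $Y$.
Proposition~\ref{prop:good} therefore gives
\begin{equation}\label{eq:mean}
\EE_{\sP^*}\aln(\pi,Y)\ge\big(1-e^{-ck/r}\big)c_0\epsilon\tau-k^2e^{-ck/r}\ge\tfrac12c_0\epsilon\tau.
\end{equation}

Let $T=T_{1/16}$ and $\eta=(n^2M2^{r^2})^{-1}$.
For each skeleton, apply Proposition~\ref{prop:psd} to $A/n^2$, viewed as a function of the signs.
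We have $\log(4M/\eta^2)=O(N^{1/3-\epsilon})$, because $\log n\le N^{1/4}$ and $r^2\le N^{2\epsilon/9}$.
So the resulting degree is at most $D$ for large $n$.
We obtain $\widetilde A(Y)\succeq0$ such that
\[
\mathcal E=(TA)^{\le D}-\widetilde A
\]
has degree at most $D$ in the signs and satisfies $\|\mathcal E\|_{L^2(\sQ)}\le n^2\eta$.

The alignment is linear in the signs.
Applying $T$ to \eqref{eq:factor} and truncating thus gives, for all $\pi$ and $Y$,
\begin{equation}\label{eq:key}
(TV)^{\le D}(Y)-\tfrac1{16}\aln(\pi,Y)\ \ge\ u(\pi)^\top\mathcal E(Y)\,u(\pi).
\end{equation}
We take expectations under $\sP^*$.
The skeleton has the same law under $\sP^*$ and $\sQ$.
By Cauchy--Schwarz, Proposition~\ref{prop:moments}, and \eqref{eq:var},
\begin{align}
\EE_{\sP^*}(TV)^{\le D}
&=\EE_\sQ V+\EE_\Omega\sum_{1\le|H|\le D}16^{-|H|}\,\widehat V_\Omega(H)\,\EE_\xi b^\Omega_H\notag\\
&\le\EE_\sQ V+\Big(\Var_\sQ V\cdot\sum_{h=1}^DB_{h,0}\Big)^{1/2}=\EE_\sQ V+o(\tau).\label{eq:first}
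\end{align}

For the right side of \eqref{eq:key}, abbreviate $u_\xi=u(\pi(\xi))$, let $\xi'$ be an independent copy of $\xi$, and set
\[
L_h(\xi,\xi')=\EE_\Omega\sum_{|H|=h}b^\Omega_H(\xi)\,b^\Omega_H(\xi').
\]
Expanding the square shows that $\EE L_h^2=B_{h,h}$.
Since $u_\xi$ does not depend on $\Omega$ and $|u_\xi|^2\le M$,
\[
\EE_\Omega\sum_{|H|\le D}\big\|\EE_\xi\,b^\Omega_H(\xi)\,u_\xi u_\xi^\top\big\|_F^2
=\EE_{\xi,\xi'}\langle u_\xi,u_{\xi'}\rangle^2\sum_{h\le D}L_h(\xi,\xi')
\le M^2\sum_{h\le D}\sqrt{B_{h,h}}\le CM^22^{r^2}.
\]
Another application of Cauchy--Schwarz gives
\begin{equation}\label{eq:error}
\big|\EE_{\sP^*}u_\xi^\top\mathcal E(Y)u_\xi\big|
=\bigg|\EE_\Omega\sum_{|H|\le D}\big\langle\widehat{\mathcal E}_\Omega(H),\,\EE_\xi\,b^\Omega_H\,u_\xi u_\xi^\top\big\rangle\bigg|
\le Cn^2\eta M2^{r^2/2}=O(1).
\end{equation}
Substituting \eqref{eq:mean}, \eqref{eq:first}, and \eqref{eq:error} into \eqref{eq:key} yields $\EE_\sQ V\ge\frac1{32}c_0\epsilon\tau-o(\tau)$.
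This completes the proof.

\subsection{Low-Degree Polynomials: Proof of Theorem~\ref{thm:ld}}

\subsubsection{Upper Bound}

With $\ell$ and $C_0$ as in \eqref{eq:norm}, consider
\[
f(Y)=\frac{\tr\big((Y^\top Y)^\ell\big)+\tr\big(Z^{2\ell}\big)}{(eC_0\sqrt{np})^{2\ell}},
\]
which has degree at most $4\ell$.
If $f(Y)<1$, then $\|Y\|$ and $\|Z\|$ are less than $eC_0\sqrt{np}$, and so $\opt(Y)<C\tau$ by \eqref{eq:upper}.
By \eqref{eq:norm}, $\EE_\sQ f^2\le4n^2e^{-4\ell}=o(1)$.

\subsubsection{Lower Bound}

Let $f$ have degree at most $D$, and suppose $f(Y)\ge1$ whenever $\opt(Y)\ge c_0\epsilon\tau$.
Write $\|f\|=(\EE_\sQ f^2)^{1/2}$.
As in \eqref{eq:first}, Proposition~\ref{prop:moments} gives
\[
\EE_{\sP^*}f\le\EE_\sQ f+o(1)\|f\|.
\]
By Proposition~\ref{prop:good}, the event $\mathcal B=\{\opt(Y)<c_0\epsilon\tau\}$ has probability at most $e^{-ck/r}$ under $\sP^*$.
We must check that $f$ gains nothing from being very negative on $\mathcal B$.

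Let $\alpha(\Omega)=\sum_{|H|\le2D}(\EE_\xi b^\Omega_H)^2$, so that $\EE\,\alpha=1+o(1)$ by Proposition~\ref{prop:moments}.
Given $\Omega$, the function $f^2$ has degree at most $2D$ in the signs.
Cauchy--Schwarz and Bonami's inequality give
\[
\EE_{\sP^*}[f^2\mid\Omega]\le\sqrt{\alpha(\Omega)\,\EE_\sQ[f^4\mid\Omega]}\le3^D\sqrt{\alpha(\Omega)}\ \EE_\sQ[f^2\mid\Omega].
\]
Now apply Cauchy--Schwarz given $\Omega$, and then H\"older's inequality with exponents $4,4,2$ over $\Omega$:
\[
\EE_{\sP^*}|f|\One_{\mathcal B}\le3^{D/2}\,\sP^*(\mathcal B)^{1/4}\,(\EE\,\alpha)^{1/4}\,\|f\|=o(1)\|f\|.
\]
The last step uses $D\le k^{1-\epsilon}=o(k/r)$.
Since $f\ge1$ outside $\mathcal B$, we conclude that
\[
1-o(1)\le\EE_\sQ f+o(1)\|f\|.
\]
This is incompatible with both weak and strong refutation.

\subsection{Maximum Likelihood: Proof of Corollary~\ref{cor:mle}}

We may assume that $\sU$ is bounded.
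Couple $Y\sim\sP$ with $Y_0\sim\sQ$ by reversing, independently with probability $2q$, each edge of $Y_0$ inside $S$ that disagrees with the planted order.
Then
\[
\EE\|Y-Y_0\|_1\le pqk^2=\lambda k\sqrt{np}.
\]
Both $\opt$ and $\sdp_\sU$ change by at most $\|Y-Y_0\|_1$ between $Y_0$ and $Y$.
Note also that $\log\Lambda=\Theta(\log n)$.

Suppose $\lambda=\omega(\log n)$, so that $\tau=o(pqk^2)$.
With high probability, $|S|=(1+o(1))k$ and $\|Y-Y_0\|_1=(1+o(1))pqk^2$.
Theorem~\ref{thm:sdp} then gives $\sdp_{\sU_0}(Y)\le(1+o(1))pqk^2$.
On the other hand, the planted order on $\min\{|S|,k\}$ vertices has alignment with mean $(1-o(1))pqk^2$ and standard deviation at most $k\sqrt p$.
Hence $\opt(Y)\ge(1-o(1))pqk^2$ with high probability.

Suppose instead that $\lambda=o(\log n)$.
By Markov's inequality, $\|Y-Y_0\|_1=o(\tau)$ with high probability, so $\sdp_\sU(Y)\ge(c\epsilon-o(1))\tau$ by Theorem~\ref{thm:sdp}.
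Bernstein's inequality and a union bound over the at most $n^k$ elements of $\Pi_k$ give $\opt(Y_0)=O(k\sqrt{kp\log n})=o(\tau)$ with high probability.
Hence $\opt(Y)=o(\tau)$, and the ratio diverges.

\appendix

\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:psd}}\label{app:psd}

Call a function \emph{admissible} if its values are positive semidefinite with trace at most $1$.
For admissible $A$, define its mass $\mu(A)=\EE\tr A$ and its entropy $\mathsf h(A)=-\EE\tr(A\log A)$.
By Jensen's inequality,
\begin{equation}\label{eq:range}
0\le\mathsf h(A)\le\mu(A)\log\frac M{\mu(A)}.
\end{equation}
Also $\|A\|_{L^2}^2\le\mu(A)$.
Put $\ell=\log(4M/\eta^2)\ge1$, $J=\lceil9\ell^2\rceil$, and $\gamma=2^{-1/J}$.

\emph{Step 1: one application of noise.}
Let $F=A^{1/2}$ and $G=T_\gamma F$.
Then $T_\gamma A-G^2$ is a conditional variance of $F$, so it is admissible.
We claim that
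\begin{equation}\label{eq:entropy}
\mathsf h(T_\gamma A)-\mathsf h(A)\ge\mu(T_\gamma A-G^2).
\end{equation}
For positive semidefinite $P,Q$ with the range of $P$ contained in that of $Q$, we have Klein's inequality
\[
\tr P(\log P-\log Q)-\tr P+\tr Q\ge\|P^{1/2}-Q^{1/2}\|_F^2 .
\]
To see this, expand in the two eigenbases and use $x\log(x/y)\ge2x-2\sqrt{xy}$.
Apply it with $P=A(y')$ and $Q=T_\gamma A(y)$, where $y,y'$ are $\gamma$-correlated uniform points of the cube, and take expectations.
The left side becomes $\mathsf h(T_\gamma A)-\mathsf h(A)$.
The right side is at least $\EE\|F(y')-G(y)\|_F^2=\mu(T_\gamma A-G^2)$, because the conditional mean minimizes squared error.
This proves \eqref{eq:entropy}.

\emph{Step 2: splitting off smooth squares.}
While $\mu(A)>\eta^2/4$, repeat the following.
If $\mu(T_\gamma A-G^2)\le\mu(A)/2$, set $G^2$ aside and replace $A$ by $T_\gamma A-G^2$.
Otherwise replace $A$ by $T_\gamma A$.

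A step of the first kind halves the mass, so there are at most $3\ell$ of them.
A step of the second kind preserves the mass and, by \eqref{eq:entropy}, raises the entropy by more than $\mu(A)/2$.
By \eqref{eq:range}, at most $2\ell$ of these occur consecutively.
So the process stops within $J$ steps.
Applying the unused noise to all pieces, we obtain for the original function
\begin{equation}\label{eq:pieces}
T_{1/16}A=\sum_{i}T_{\gamma_i}T_{1/8}(G_i^2)+A_\infty .
\end{equation}
Here there are at most $3\ell$ terms, $\gamma_i\in[0,1]$, $\|A_\infty\|_{L^2}\le\eta/2$, and $G_i=T_\gamma F_i$ for a symmetric matrix-valued $F_i$ with $\|F_i\|_F\le1$ everywhere.

\emph{Step 3: truncating a smooth square.}
Fix $G=G_i$ and an integer $j\ge1$.
We have $T_{1/8}(G^2)(y)=\EE_\zeta\, G(y\circ\zeta)^2$, where the $\zeta_e\in\{\pm1\}$ are independent with mean $\frac18$.
Expanding in the orthonormal product basis for $\zeta$ gives
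\[
T_{1/8}(G^2)=\sum_IG_{(I)}^2,\qquad G_{(I)}(y)=\sum_{H\supseteq I}\Big(\frac1{64}\Big)^{|H\setminus I|/2}\Big(\frac{63}{64}\Big)^{|I|/2}\widehat G(H)\,y^H.
\]
The square of the scalar coefficient is the probability that $I$ remains when each element of $H$ is deleted independently with probability $\frac1{64}$.

The terms with $|I|>j$ sum to an admissible function of mass at most $\sum_{|H|>j}\|\widehat G(H)\|_F^2\le\gamma^{2j}$.
Its $L^2$ norm is therefore at most $\gamma^j$.
The remaining terms sum to $\Gamma\Gamma^\top$, where $\Gamma$ is the block row $(G_{(I)})_{|I|\le j}$ and $\|\Gamma\|_F\le1$ everywhere.
For $h>2j$, a set of size $h$ contributes to $\Gamma$ only when at least half of its elements are deleted.
So the degree-$h$ part of $\Gamma$ has squared $L^2$ norm at most $2^h64^{-h/2}=4^{-h}$.
By Bonami's inequality, $\widetilde\Gamma=\Gamma^{\le2j}$ satisfies
\[
\|\Gamma-\widetilde\Gamma\|_{L^4}\le\sum_{h>2j}\Big(\frac{\sqrt3}2\Big)^h\le8\Big(\frac34\Big)^j.
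\]
Since $\|\Gamma\Gamma^\top-\widetilde\Gamma\widetilde\Gamma^\top\|_F\le2\|\Gamma-\widetilde\Gamma\|_F+\|\Gamma-\widetilde\Gamma\|_F^2$ pointwise, we conclude that
\[
\big\|T_{1/8}(G^2)-\widetilde\Gamma\widetilde\Gamma^\top\big\|_{L^2}\le\gamma^j+C\Big(\frac34\Big)^j.
\]

Finally, let $\widetilde A=\sum_iT_{\gamma_i}(\widetilde\Gamma_i\widetilde\Gamma_i^\top)$.
It is positive semidefinite everywhere and has degree at most $4j$.
By \eqref{eq:pieces}, its distance from $T_{1/16}A$ is at most $\eta/2+3\ell(2^{-j/J}+C(3/4)^j)$.
As $\eta\ge2e^{-\ell/2}$, this is at most $\eta$ for some $j=O(\ell^3)$, completing the proof.

\end{document}
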